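\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{df}{Definition}[section]
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{construction}[df]{Construction}
\newtheorem{corollary}[df]{Corollary}
\newtheorem{example}[df]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\free}{\mathcal F}
\newcommand{\cube}{\underline{2}^n}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Khovanov homotopy types of freely 2-periodic links}
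\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an equivariant Khovanov spectrum for links invariant under the antipodal map of \(S^3\). Its geometric fixed points refine the integral Khovanov homology of the quotient link in \(\RP^3\). In particular, the mod \(2\) Khovanov homology of a freely \(2\)-periodic link has dimension at least that of its quotient.
\end{abstract}

\maketitle

Khovanov's categorification of the Jones polynomial \cite{Kho} was lifted to a stable homotopy type by Lipshitz and Sarkar \cite{LS}, and recast in \cite{LLS} as the homotopy colimit of a cube of spaces. One use of such a lift is Smith theory. For links invariant under a rotation, equivariant Khovanov spectra were defined in \cite{SZ} and \cite{BPS}, and Paliga \cite{Pal} proved that the two agree. Their fixed points give rank inequalities between the Khovanov homology of a periodic link and that of its quotient, of the kind found by Seidel and Smith \cite{SS} in the symplectic setting.

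The other orientation-preserving involutions of \(S^3\) are free, and conjugate to the antipodal map \(\tau\) \cite{Liv}. A \(\tau\)-invariant link \(\tilde L\) is called \emph{freely \(2\)-periodic}. Its quotient \(L\subset\RP^3\) has a Khovanov homology \(\Kh^{i,j,k}(L)\), defined over \(\F_2\) in \cite{APS} and over \(\Z\) in \cite{Man,Gab}. Manolescu and Willis \cite{MW} compared the \(s\)-invariants of \(L\) and \(\tilde L\), and Bates and Parikh \cite{BP} recently proved a rank inequality between their knot Floer homologies. To our knowledge it has been open whether Khovanov homology satisfies such an inequality, and whether \(\Kh(L)\) has a spatial refinement. The refinements in \cite{KNO1,KNO2} need an orientable projection surface. The difficulty is that \(\tau\) reverses the orientation of the sphere on which \(\tilde L\) is drawn. It therefore exchanges the two ladybug matchings of \cite{LS}, and does not induce an action on the Khovanov--Burnside functor.

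We settle both questions. The inequality takes the following form.

\begin{theorem}\label{thm:smith}
Let \(L\subset\RP^3\) be an oriented link with preimage \(\tilde L\subset S^3\). For every \(l\in\Z\),
\[\dim\Kh^{*,l}(\tilde L;\F_2)\ \geq\ \sum_{2j-k=l}\dim\Kh^{*,j,k}(L;\F_2).\]
\end{theorem}

The method comes from \cite{Pal}. There, the cube flow category is treated as the free topological category on the cube, and equivariant collapse maps turn a cover of it into a homotopy coherent diagram with an external action. We apply this to the free topological category on the \emph{poset of Khovanov generators}. It is a branched cover of the cube flow category: at a ladybug, four intervals meet in a point, and no matching is chosen. The branching is realized by the map \(z\mapsto z^2\), at the price of twisting all the other maps by linear isomorphisms. Twists by reflections were used earlier for odd Khovanov homology \cite{SSS}, and non-cubical moduli spaces appear in \cite{KNO2}.

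The paper is arranged as follows. Section~\ref{sec:prereqs} recalls homotopy coherent diagrams and the complex of a link in \(\RP^3\). Section~\ref{sec:poset} describes the poset of generators. In Section~\ref{sec:framings} we obtain the linear twists from the intersection form of a surface, and in Section~\ref{sec:refinements} we assemble the diagram. Section~\ref{sec:fixed} computes its fixed points, which gives

\begin{theorem}\label{thm:spectrum}
To a diagram \(D\) of \(L\) and \(l\in\Z\) there is associated a finite \(\Z/2\)-spectrum \(\X^l(\tilde D)\), with geometric fixed points \(\Phi\X^l(\tilde D)\), such that
\[\tilde H^i(\X^l(\tilde D);\Z)\cong\Kh^{i,l}(\tilde L),\qquad \tilde H^i(\Phi\X^l(\tilde D);\Z)\cong\bigoplus_{2j-k=l}\Kh^{i,j,k}(L).\]
\end{theorem}

Section~\ref{sec:equivalence} removes the dependence on choices and proves

\begin{theorem}\label{thm:invariance}
The equivariant stable homotopy type of \(\X^l(\tilde D)\), and hence the stable homotopy type of \(\Phi\X^l(\tilde D)\), depends only on the isotopy class of the oriented link \(L\subset\RP^3\).
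\end{theorem}

Theorem~\ref{thm:smith} is deduced in Section~\ref{sec:periodic}, together with a localization spectral sequence. We do not claim that the spectrum underlying \(\X^l(\tilde D)\) is equivalent to that of \cite{LS}.

\section{Prerequisites}\label{sec:prereqs}

Throughout, \(G=\{1,\tau\}\). We write \(\R_-\) for its sign representation and \(\rho=\R\oplus\R_-\). Spectra are objects of the equivariant Spanier--Whitehead category.

\subsection{Homotopy coherent diagrams}
We follow \cite{Vogt,SZ,Pal}. Let \(Q\) be a finite poset. In the \emph{free topological category} \(\free Q\), the space \(\free Q(x,z)\) for \(x<z\) consists of points
\[p=(x=x_0<\dots<x_k=z;\ t_1,\dots,t_{k-1}),\qquad t_j\in[0,1].\]
If \(t_j=1\), then \(x_j\) and \(t_j\) may be deleted. Composition concatenates chains and inserts the coordinate \(0\). We call the indices \(j\) \emph{levels}.

A \emph{homotopy coherent diagram} \(\K\) consists of pointed spaces \(\K(x)\) and continuous families of pointed maps \(\K(p)\colon\K(z)\to\K(x)\) which respect composition. If \(G\) acts on \(Q\), an \emph{external action} is an involutive system of homeomorphisms \(\K(x)\to\K(\tau x)\) intertwining \(\K(p)\) with \(\K(\tau p)\).

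We will write functions on \(\free Q(x,z)\) as averages. Choose a random set of levels \(\sigma\) containing \(0\) and \(k\), by omitting each inner level \(j\) independently with probability \(t_j\). Denote the expectation by \(\Ex_t\). If \(t_j=1\), level \(j\) is never used. If \(t_j=0\), then \(\sigma\) is a union of independent choices for the two halves of the chain.

\subsection{Totalization}
Let \(\cube\) be the poset of subsets of an \(n\)-element \(G\)-set. Let \(\K\) be a diagram on \(\cube\) with external action. Assume that each \(\K(u)\) is a finite wedge of compactified vector spaces, which \(\tau\) permutes by linear maps.

Let \(Y(u)\) be the homotopy colimit of \(\K\) over \(\{w\geq u\}\). The inclusions \(Y(w)\to Y(u)\) form a strict diagram, and \(\K(u)\to Y(u)\) is a homotopy equivalence, equivariantly so if \(\tau u=u\). Base \(I=[0,1]\) at \(1\) and define the iterated mapping cone
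\[\Tot\K=\Big(\bigvee_u I^{\wedge u}\wedge Y(u)\Big)\Big/\sim.\]
Here, for \(u<w\), the two images of \(I^{\wedge u}\wedge Y(w)\) are identified, and \(I^{\wedge u}\subset I^{\wedge w}\) is the face where the other coordinates vanish. The following facts are standard; compare \cite[Section 5]{SZ}.

\begin{lemma}\label{lem:tot}
\leavevmode
\begin{enumerate}[(a)]
\item \(\Tot\K\) has a filtration with quotients equivalent to \(\bigvee_{|u|=i}S^{\R^u}\wedge\K(u)\). Hence it is equivalent to a finite \(G\)-CW complex. If all spheres have one dimension, its cohomology is computed, up to that shift, by the total complex of the cube \(\tilde H^*(\K(u))\).
\item \((\Tot\K)^G=\Tot(\K^G)\), where \(\K^G\) is the fixed-point diagram on the cube of invariant subsets.
\item An invariant subdiagram made of wedge summands gives a cofibre sequence of totalizations.
\item Let \(u_0\subseteq J\) be invariant subsets, and suppose \(\K(u)\) is a point unless \(u\cap J=u_0\). Then \(\Tot\K\) is equivalent to the \(\R^{u_0}\)-suspension of the totalization of that face.
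\item An equivariant deformation of the maps of \(\K\) does not change the \(G\)-homotopy type of \(\Tot\K\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), filter by \(|u|\). Homotopy colimits commute with fixed points \cite[Lemma 5.6]{SZ} and with cofibres, which gives (b) and (c). For (d), collapse the subdiagram of those \(Y(u)\) with \(u\cap J\subsetneq u_0\), all of which are contractible. For (e), include both ends in the diagram \(\K(u)\wedge[0,1]_+\) and use (a).
\end{proof}

\subsection{Links in \(\RP^3\)}\label{sec:rp3}
Let \(D\subset\RP^2\) be a diagram of a nonempty link \(L\), with \(n_+\) positive and \(n_-\) negative crossings. We say that \(L\) has \emph{class} \(0\) or \(1\) according to its class in \(H_1(\RP^3)\). Every resolution of \(D\) has that many essential circles.

We recall the complex of \cite{Gab}, in the form given in \cite[Section 2]{MW}. A generator is a resolution \(u\) whose circles are ordered, oriented, and labelled \(1\) or \(X\). It changes sign when two circles are transposed, or when an \(X\)-labelled circle is reversed. Its gradings are
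\[i=|u|-n_-,\qquad j=|u|+\#1-\#X+n_+-2n_-,\]
and \(k=1,-1,0\) according as the essential circle is labelled \(1\), is labelled \(X\), or is absent.

At each crossing, mark one of the four ends. Orient the ends alternately inwards and outwards, with the marked one inwards. To apply a saddle, orient the circles involved accordingly and put them first, starting with the one through the marked end. Then use Khovanov's merge and split maps for \(\Z[X]/(X^2)\), discarding the terms which change the label of the essential circle. A saddle taking one circle to one circle acts by zero; such saddles occur only in class \(0\). The cohomology of this complex is \(\Kh^{i,j,k}(L)\). By \cite[Section 2]{MW}, the differential also squares to zero if the discarded terms are kept. This is the case \(s=1\), \(t=0\) of the deformation defined there.

The preimage \(\tilde D\subset S^2\) is a diagram of \(\tilde L\); let \(n\) be its number of crossings. The map \(\tau\) reverses the orientation of \(S^2\) and exchanges over- and understrands, so it takes \(0\)-resolutions to \(0\)-resolutions. From now on, a \emph{state} \(u\in\cube\) is the set of \(1\)-resolved crossings of \(\tilde D\), and \(Z_u\) is its set of circles.

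Fix a checkerboard colouring of \(\tilde D\), and orient all circles as the boundary of the black region. In class \(0\), the map \(\tau\) preserves the colours and reverses these orientations. In class \(1\), it exchanges the colours and preserves the orientations.

\section{The Khovanov poset}\label{sec:poset}

\subsection{Chains of generators}
For \(u<w\), let \(\Sigma_{uw}\subset S^2\times[0,1]\) be the saddle cobordism with bottom \(Z_u\) and top \(Z_w\). A \emph{generator} over \(u\) is a labelling of \(Z_u\) by \(1\) and \(X\).

\begin{df}(cf. \cite[Section 2]{LS})
Let \(x,z\) be generators over \(u<w\). A \emph{dot} is a bottom circle of \(\Sigma_{uw}\) labelled \(X\), or a top circle labelled \(1\). We write \(x<z\) if every component \(S\) of \(\Sigma_{uw}\) satisfies
\[\operatorname{genus}(S)+\#\{\text{dots on }S\}=1.\]
The resulting \(G\)-poset is denoted by \(\PP\).
\end{df}

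An Euler characteristic count shows that comparable generators have the same quantum grading. For a single saddle, \(x<z\) says exactly that \(z\) occurs in the Khovanov differential of \(x\).

A chain of states \(u=u_0<\dots<u_k=w\) divides \(\Sigma_{uw}\) into \emph{pieces}, the components of the \(\Sigma_{u_{j-1}u_j}\). Let \(\Gamma\) be the graph with the pieces as vertices and the circles of the inner levels as edges. Given generators \(x_j\) over \(u_j\), direct the \(X\)-labelled edges upwards and the \(1\)-labelled edges downwards. Then \(x_{j-1}<x_j\) for all \(j\) if and only if every vertex satisfies
\begin{equation}\label{eq:vertex}
\text{genus}+\#\{\text{dots at levels \(0\) and \(k\)}\}+\#\{\text{incoming edges}\}=1.
\end{equation}
Summing \eqref{eq:vertex} over a component of \(\Gamma\) shows that \(<\) is indeed transitive.

Suppose \(x_0<x_k\). A component \(T\) of \(\Sigma_{uw}\) of genus one is called a \emph{torus}. Its graph is either a tree with one vertex of genus one, or has one cycle and only planar vertices. That vertex or cycle is the \emph{core} of \(T\). A level \emph{cuts} \(T\) if it contains an edge of the core, that is, a non-separating circle of \(T\). Solving \eqref{eq:vertex} from the leaves inwards gives the following.

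\begin{lemma}\label{lem:chains}
Chains of generators from \(x_0\) to \(x_k\) over a given chain of states correspond to choices of a direction for each cyclic core. All other edges of a torus point away from its core. In a planar component, all edges point away from the vertex carrying the dot. \qed
\end{lemma}

\subsection{Tori}\label{sec:tori}
Cap off a torus \(T\) by discs in the two balls of \(S^3\setminus(S^2\times[0,1])\), obtaining \(\hat T\subset S^3\). Let \(\alpha_b\) and \(\alpha_w\) generate the kernels of the maps from \(H_1(\hat T;\Z)\) to the homology of its black and white sides. They form a basis by Mayer--Vietoris. Set \(\sgn(\pm\alpha_b)=1\) and \(\sgn(\pm\alpha_w)=-1\).

\begin{lemma}\label{lem:tori}
\leavevmode
\begin{enumerate}[(a)]
\item If \(T'\subseteq T\) is a torus of a subcobordism, the inclusion induces an isomorphism \(H_1(\hat T')\cong H_1(\hat T)\) preserving \(\pm\alpha_b\) and \(\pm\alpha_w\).
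\item If a chain of generators cuts \(T\), all \(X\)-labelled circles of the core represent the same class \(\alpha(T)\in\{\pm\alpha_b,\pm\alpha_w\}\). Reversing the core negates it.
\end{enumerate}
\end{lemma}

\begin{proof}
The map \(H_1(T')\to H_1(\hat T)\) preserves the intersection and Seifert forms. The classes \(\alpha_b,\alpha_w\) span the left and right kernels of the latter, which proves (a).

Two circles of the core together separate \(\hat T\). They are homologous if the directed cycle crosses both upwards or both downwards, and opposite otherwise. Each is primitive, and has self-linking number zero because it lies in a level sphere. Since \(a\alpha_b+b\alpha_w\) has self-linking number \(\pm ab\), (b) follows.
\end{proof}

Every level cutting \(T\) contains an \(X\)-labelled circle of the core. So \(\alpha(T)\) is the same for all subchains which still cut \(T\). For a set of levels \(\sigma\ni0,k\), take the smallest interval \([i,m]\) with \(i,m\in\sigma\) such that \(\Sigma_{u_iu_m}\) has a torus inside \(T\). Denote this torus by \(T_\sigma\), and its bottom level by \(i(T,\sigma)\). Any level of \(\sigma\) strictly between \(i\) and \(m\) cuts \(T\).

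The complex homology of an oriented surface carries the Hermitian form \(h(a,b)=\sqrt{-1}\,a\cdot\bar b\). We write \(h(a)=h(a,a)\); this vanishes on real classes. Let \(E_T\) be the \(h\)-positive one of the two lines spanned by \(\alpha_b\pm\sqrt{-1}\,\alpha_w\). Then \(H_1(\hat T;\CC)=E_T\oplus\bar E_T\) orthogonally. We identify \(E_{T'}\) with \(E_T\) by Lemma~\ref{lem:tori}(a).

For \(\alpha\in\{\pm\alpha_b,\pm\alpha_w\}\), define an isomorphism \(\gamma_\alpha\colon E_T\to\CC\) by requiring that \(\gamma_\alpha(e)\alpha\) has \(E_T\)-component \(e\). Then \(\gamma_{-\alpha}=-\gamma_\alpha\) and \(\gamma_{\alpha_w}=\pm\sqrt{-1}\,\gamma_{\alpha_b}\). Consequently,
\begin{equation}\label{eq:square}
\sgn(\alpha)\,\gamma_\alpha(e)^2\quad\text{does not depend on }\alpha.
\end{equation}

We let \(\tau\) act on complex homology classes \(a\), and on numbers \(\lambda\in\CC\), by
\begin{equation}\label{eq:action}
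\tau a=-\tau_*\bar a,\quad\tau\lambda=\bar\lambda\quad\text{in class }0;\qquad
\tau a=-\tau_*a,\quad\tau\lambda=-\lambda\quad\text{in class }1.
\end{equation}
This preserves \(h(a)\) and maps \(E_T\) to \(E_{\tau T}\). For a circle \(C\) we have \(\tau(\lambda[C])=(\tau\lambda)[\tau C]\). It follows that \(\gamma_{\alpha(\tau T)}(\tau e)=\tau\gamma_{\alpha(T)}(e)\).

\section{Framings}\label{sec:framings}

In this section we attach a vector space to each generator, and a stabilized isomorphism of these spaces to each morphism of \(\free\PP\).

\subsection{The intersection form}
\begin{df}
A \emph{base} is a compact connected oriented surface \(F_\emptyset\) whose boundary is \(Z_\emptyset\) together with one further circle \(O\). It carries an involution extending \(\tau\) on \(Z_\emptyset\), required to be free in class \(1\).
\end{df}

A disc with holes will do, with a reflection in class \(0\) and a rotation about the invariant hole in class \(1\). Let \(F_u=F_\emptyset\cup\Sigma_{\emptyset u}\), the base with one band attached for each crossing of \(u\). Put \(H_u=H_1(F_u;\CC)\). These are nested subspaces of the space \(H\) of the top state, and \(G\) acts on \(H\) by \eqref{eq:action}. Since \(F_u\) is connected and has the extra boundary circle \(O\), the following hold.
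\begin{enumerate}[(H-1)]
\item The circles of \(Z_u\) form a basis of the radical \(R_u\) of \(h|_{H_u}\).
\item The subspace \(H_1(\Sigma_{uw};\CC)\subseteq H_w\) is \(h\)-orthogonal to \(H_u\).
\item \(R_u\cap R_w\) has one basis vector for each component of \(\Sigma_{uw}\). It is the sum of the bottom circles of that component, and also the sum of its top circles.
\end{enumerate}

Fix an invariant inner product on \(H\). The eigenspaces of \(h|_{H_u}\) give an \(h\)-orthogonal splitting \(H_u=H_u^+\oplus H_u^-\oplus R_u\) into positive, negative and null parts. For \(C\in Z_u\), let \(C^*\colon H_u\to\CC\) be the coefficient of \([C]\). For a generator \(x\) over \(u\), set
\[V_x=H_u^+\oplus\operatorname{span}\{\text{circles labelled }1\},\qquad
V_x'=H_u^-\oplus\operatorname{span}\{\text{circles labelled }X\}.\]
The dimension of \(H_u^+\) is the genus of \(F_u\). Hence \(2\dim_\CC V_x\) is the quantum grading of \(x\) plus a constant.

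Define \(W_d=(d-1)\rho\oplus\R_-^2\) if \(L\) has class \(1\) and \(d\) is odd, and \(W_d=d\rho\) otherwise.

\begin{lemma}\label{lem:reps}
Let \(u\) be invariant and let \(F_u\) have genus \(g\). Then \(H_u^+\cong g\rho\), and \(g\) is even in class \(1\). If \(x\) is invariant and \(d=\dim_\CC V_x\), then \(V_x\cong W_d\).
\end{lemma}

\begin{proof}
In class \(0\) the action is antilinear, which gives both claims. In class \(1\), the involution of the capped-off surface has two fixed points, so its quotient has genus \(g/2\). Each eigenspace of \(\tau\) on \(H_u/R_u\) therefore has signature \((g/2,g/2)\). A pair of exchanged circles spans \(2\rho\), and the invariant circle spans \(\R_-^2\).
\end{proof}

\subsection{The framing}
For \(x<z\) over \(u<w\), let \(\T\) be the set of tori of \(\Sigma_{uw}\), and put \(E=\bigoplus_{T\in\T}E_T\).

\begin{construction}\label{con:psi}
Let \(\zeta=(x_0<\dots<x_k;t)\in\free\PP(x,z)\). Put
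\[t_j'=\min(2t_j,1),\qquad t_j''=\max(2t_j-1,0),\qquad t_k'=0.\]
Let \(\Lambda_j\colon H_{u_j}\to H_{u_j}\) be the identity on \(V_{x_j}\) and multiplication by \(t_j'\) on \(V_{x_j}'\). Let \(m_T\) be the least \(t_j'\) over the levels cutting \(T\), or \(1\) if there are none.

Given \(e=(e_T)\in E\), each torus \(T\) and each set of levels \(\sigma\) determine a vector placed at one level.
\begin{itemize}
\item If no level of \(\sigma\) cuts \(T\), lift \(e_T\) to \(H_1(T_\sigma;\CC)\), orthogonally to the boundary circles for the chosen inner product. Place the lift at the top level of \(T_\sigma\).
\item Otherwise, take the lowest level of \(\sigma\) cutting \(T\). Place there \(\gamma_{\alpha(T)}(e_T)\) times the mean of the \(X\)-labelled core circles of that level.
\end{itemize}
Let \(b_j(T,\sigma)\) be this vector if it is placed at level \(j\), and zero otherwise. For \(a_0\in V_x\), define
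\begin{gather*}
b_j=\sum_Tm_T\,\Ex_{t''}\big[b_j(T,\sigma)\big],\qquad a_j=\Lambda_j(a_{j-1}+b_j)\quad(1\leq j\leq k),\\
q_T=(1-m_T)\,\gamma_{\alpha(T)}(e_T)+m_T\,\Ex_{t''}\Big[\sum_C C^*(a_{i(T,\sigma)})\Big].
\end{gather*}
Here \(C\) runs over the bottom circles of \(T_\sigma\), and the first term of \(q_T\) is absent if no level cuts \(T\). This defines a complex-linear map
\[\Psi(\zeta)\colon V_x\oplus E\to V_z\oplus\CC^\T,\qquad(a_0,e)\mapsto(a_k,(q_T)).\]
\end{construction}

If \(t_j=1\), then \(\Lambda_j\) is the identity and level \(j\) is never used. So \(\Psi\) is well defined and continuous on \(\free\PP(x,z)\). It is equivariant for \eqref{eq:action}.

If \(t_j=0\), then \(\zeta\) is a composite of a lower part \(\zeta_1\) and an upper part \(\zeta_2\). Write \(e=(e_1,e_2,e_3)\), where the entries belong to the tori with core below level \(j\), with core above it, and cut by it. The first two kinds are the tori of \(\zeta_1\) and \(\zeta_2\), with the same \(m_T\), \(T_\sigma\) and \(\alpha(T)\). For the third kind, \(m_T=0\). Therefore, if \(\Psi(\zeta_1)(a,e_1)=(a',q_1)\) and \(\Psi(\zeta_2)(a',e_2)=(a'',q_2)\), then
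\begin{equation}\label{eq:compose}
\Psi(\zeta)(a,e)=\big(a'',\,q_1,\,q_2,\,(\gamma_{\alpha(T)}(e_T))_{T\text{ cut by }j}\big).
\end{equation}

\begin{prop}\label{prop:invertible}
Every \(\Psi(\zeta)\) is an isomorphism.
\end{prop}

\begin{proof}
The dimensions agree, so suppose \(\Psi(\zeta)(a_0,e)=0\). Call the levels \(0\) and \(k\), and those with \(t_j'<1\), \emph{hard}. We consider only sets \(\sigma\) of positive probability. These contain all hard levels.

\emph{Step 1: \(e_T=0\) if no hard level cuts \(T\).} Let \(i<m\) be consecutive hard levels, and put \(b=b_{i+1}+\dots+b_m\). Then \(b\in H_1(\Sigma_{u_iu_m};\CC)\) and \(a_m=\Lambda_m(a_i+b)\).

The planar components of \(\Sigma_{u_iu_m}\) contribute nothing to \(h(b)\). A torus of \(\Sigma_{u_iu_m}\) lies in some \(T\) with \(m_T=1\). The image of \(b\) in \(H_1(\hat T;\CC)\) is a convex combination of \(e_T\) and the null vector \(\gamma_{\alpha(T)}(e_T)\alpha(T)\). So it is \(e_T+\lambda e'\), with \(0\leq\lambda\leq1\), \(e'\in\bar E_T\) and \(h(e')=-h(e_T)\). Thus \(h(b)\geq0\).

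By (H-2), \(h(a_i+b)=h(a_i)+h(b)\). The map \(\Lambda_m\) fixes \(H^+_{u_m}\) and strictly shrinks \(H^-_{u_m}\). Hence
\[h(a_i)\leq h(a_i+b)\leq h(a_m),\]
and the second inequality is strict unless \(a_i+b\) has no negative part. Now \(h(a_0)\geq0\) and \(a_k=0\), so all these numbers vanish. It follows that \(a_0\in R_{u_0}\), and that \(a_i+b\) and \(a_m\) lie in \(R_{u_m}\). Then \(b\in R_{u_i}+R_{u_m}\) is orthogonal to \(H_1(\Sigma_{u_iu_m};\CC)\). So \(e_T+\lambda e'=0\), and \(e_T=0\).

\emph{Step 2: reduction to the graph \(\Gamma\).} By Step 1, each \(b_j\) is a combination of \(X\)-labelled core circles of level \(j\). For \(i<j\leq m\) as above,
\[a_{j-1}=(a_i+b)-b_j-\dots-b_m\]
is a combination of circles of levels at least \(j\). It is therefore orthogonal to \(H_{u_j}\), and so lies in \(R_{u_{j-1}}\cap R_{u_j}\). By (H-3), the vectors \(a_0,\dots,a_{k-1}\) amount to a function \(f\) on the vertices of \(\Gamma\). For an edge \(C\) at level \(j\), the recursion reads
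\[f(\text{head})=\begin{cases}f(\text{tail})&\text{if \(C\) is labelled }1,\\ t_j'\,\big(f(\text{tail})+C^*(b_j)\big)&\text{if \(C\) is labelled }X.\end{cases}\]
Since \(a_0\in V_x\) and \(a_k=0\), the function \(f\) vanishes at any vertex with a dot at level \(0\) or \(k\). By Lemma~\ref{lem:chains}, \(f\) vanishes on planar components. On a torus it is determined by its values on the core, with nonnegative coefficients.

\emph{Step 3: the tori.} The numbers \(C^*(a_{i(T,\sigma)})\) in \(q_T\) are values of \(f\) on pieces of \(T_\sigma\).

Suppose no hard level cuts \(T\). Then no hard level lies in the interior of \(T_\sigma\). So \(f\) is constant on \(T_\sigma\), and its value \(\lambda\) there is its value on the core. Thus \(q_T\) is a positive multiple of \(\lambda\), and \(f=0\) on \(T\).

Suppose some hard level cuts \(T\), and put \(\lambda=\gamma_{\alpha(T)}(e_T)\). The product of the factors \(t_j'\) around the core is less than \(1\), and each \(C^*(b_j)\) is a nonnegative multiple of \(\lambda\). The equations on \(T\) then have a unique solution, and its values are nonnegative multiples of \(\lambda\). Since \(m_T<1\), the number \(q_T\) is a positive multiple of \(\lambda\). So \(e_T=0\) and \(f=0\) on \(T\).

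Therefore \(a_0=0\) and \(e=0\).
\end{proof}

\section{Spatial refinements}\label{sec:refinements}

We now add up the maps \(\Psi(\zeta)^{-1}\) over the fibres of \(\free\PP\to\free\cube\). The \emph{support} of a pointed map is the set of points not sent to the basepoint. Finitely many maps with disjoint supports have a continuous \emph{union}.

\subsection{Maps of degree two}
Regard \(S^\CC=\CC\cup\{\infty\}\) as based at \(\infty\).

\begin{lemma}\label{lem:g}
There are pointed maps \(g^r\colon S^\CC\to S^\CC\), \(r\in[0,1]\), commuting with conjugation, such that:
\begin{enumerate}[(a)]
\item the family is continuous on \([0,\frac12)\) and on \([\frac12,1]\);
\item \(g^0(z)=z\), \(g^1(z)=z^2\), and \(g^r(-z)=g^r(z)\) for \(r\geq\frac12\);
\item for \(\frac14\leq r<\frac12\), the map \(g^r\) is supported in \(\operatorname{Re}z>0\), and \(g^{1/2}(z)\) is the union of \(g^r(z)\) and \(g^r(-z)\).
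\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\nu\) be the radial collapse onto the disc \(|z-1|<1\), and put \(g^{1/2}(z)=\nu(z^2)\). Its support consists of the two lobes of a lemniscate. For \(\frac14\leq r<\frac12\), let \(g^r\) be its part on the right lobe. Both \(\nu\) and \(g^{1/4}\) commute with conjugation, preserve the upper hemisphere, and have degree one on the real circle. So both are homotopic to the identity through pointed maps commuting with conjugation. These two homotopies give the remaining \(g^r\).
\end{proof}

We fix such a family once and for all, and define
\[g^r_\alpha\colon S^{E_T}\to S^\CC,\qquad g_\alpha^r(e)=\sgn(\alpha)\,g^r\big(\sgn(\alpha)\gamma_\alpha(e)\big).\]
Then \(g_\alpha^0=\gamma_\alpha\). For \(r\geq\frac12\) we have \(g^r_\alpha=g^r_{-\alpha}\), and by \eqref{eq:square} the map \(g_\alpha^1\) does not depend on \(\alpha\) at all. These maps are compatible with \eqref{eq:action}. In class \(0\) this holds because \(g^r\) commutes with conjugation. In class \(1\) it holds because \(\tau\) negates both \(\gamma_\alpha(e)\) and \(\sgn(\alpha)\).

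\subsection{Embeddings and collapse maps}
Let \(U\) be the orthogonal sum of the lines \(E_T\) over all pairs \(u<w\) and all tori \(T\) of \(\Sigma_{uw}\). For \(p\in\free\cube(u,w)\) with coordinates \(t\), embed \(E_T\) in \(U\) by
\[e\longmapsto\Big(\sqrt{\Ex_t[\mathbf 1_{T_\sigma=T'}]}\;e\Big)_{T'\subseteq T}.\]
Different tori use different summands, so we obtain an isometric embedding \(\iota_p\colon E\to U\). If \(p\) is a composite, then on the tori of each factor \(\iota_p\) agrees with the embedding of that factor.

The next maps play the part of the framed neat embeddings of \cite{LLS,Pal}. Let \(U'\) be the real permutation representation with basis the pairs \((x<y)\) in \(\PP\). Let \(\zeta=(x_0<\dots<x_k;t)\) lie over \(u<w\), and let \(|u|\leq i<|w|\). Each \(\sigma\) has consecutive elements \(a<b\) with \(|u_a|\leq i<|u_b|\), and we put
\[\omega_i(\zeta)=\Ex_t\big[(x_a<x_b)\big]\in U'.\]
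Fix \(\varepsilon>0\) with \(4n\varepsilon\leq1\), and a collapse map \(S^1\to S^1\) of degree one supported in \((-\varepsilon,\varepsilon)\). Index the summands of \(nU'\) by \(0,\dots,n-1\), and define a self-map \(\kappa(\zeta)\) of \(S^{nU'}\) as follows. On the summands with \(|u|\leq i<|w|\), subtract \(\omega_i(\zeta)\) and then collapse each coordinate. On the other summands, use the identity. Then \(\kappa\) is continuous and equivariant, and it respects composition.

\subsection{The diagram}
\begin{construction}\label{con:diagram}
Let \(\K(u)=\bigvee_x S^{V_x}\wedge S^U\wedge S^{nU'}\), the wedge over the generators over \(u\).

Let \(p\in\free\cube(u,w)\) have coordinates \(t\), and let \(p'\) be the point with coordinates \(t'=\min(2t,1)\). For a torus \(T\), let \(r_T\) be the least \(t_j\) over the levels cutting \(T\), or \(1\) if there are none. For \(\zeta\in\free\PP(x,z)\) lying over \(p'\), consider
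\begin{equation}\label{eq:phi}
S^{V_z}\wedge S^E\xrightarrow{\ 1\wedge\bigwedge_Tg^{r_T}_{\alpha(T)}\ }S^{V_z}\wedge S^{\CC^\T}\xrightarrow{\ \Psi(\zeta)^{-1}\ }S^{V_x}\wedge S^E.
\end{equation}
This is unambiguous. If \(r_T<\frac12\), then \(\zeta\) determines \(\alpha(T)\). If \(\frac12\leq r_T<1\), then \(p\) determines it up to sign. If \(r_T=1\), it is not needed.

Extend \eqref{eq:phi} by the identity on the orthogonal complement of \(\iota_p(E)\subseteq U\), and smash with \(\kappa(\zeta)\). On the summand \(z\), the map \(\K(p)\) is the union of these maps over all \(x\) and all \(\zeta\) above \(p'\).
\end{construction}

\begin{prop}
\(\K\) is a homotopy coherent diagram with an external action of \(G\).
\end{prop}

\begin{proof}
\emph{Disjoint supports.} Let \(\zeta\neq\hat\zeta\) be lifts of \(p'\) ending at \(z\). Suppose first that \(x_j\neq\hat x_j\), where \(j=0\) or \(t_j<\frac14\). Level \(j\) is used by \(\Ex_{t'}\) with probability greater than \(\frac12\). So \(\omega_{|u_j|}(\zeta)\) has a coefficient greater than \(\frac1{2n}\) on some pair starting with \(x_j\). The same coefficient of \(\omega_{|u_j|}(\hat\zeta)\) is zero. Hence \(\kappa(\zeta)\) and \(\kappa(\hat\zeta)\) have disjoint supports.

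Otherwise, by Lemma~\ref{lem:chains}, the two lifts give opposite directions to the core of a torus with \(\frac14\leq r_T<\frac12\). By Lemmas~\ref{lem:tori}(b) and~\ref{lem:g}(c), their supports lie over opposite half-planes of \(\iota_p(E_T)\).

\emph{Continuity.} A level with \(t_j=1\) plays no role, so it suffices to work in the cube of one chain. The formula is continuous on each region where the set \(\{j:t_j<\frac12\}\) is constant, and it extends continuously to the closure. Let some coordinates increase to \(\frac12\). Lifts become equal exactly when they differ only in the core directions of the tori which cease to be cut by \(p'\). All combinations of these directions occur, and \(\Psi\) and \(\kappa\) have a common limit for them. By Lemma~\ref{lem:g}(c), the union of the limiting maps is the map assigned to the limiting lift.

\emph{Composition.} If \(t_j=0\), the lifts of \(p'\) are the composable pairs of lifts of its two halves. For a torus cut by level \(j\) we have \(r_T=0\), so its factor in \eqref{eq:phi} is \(\gamma_{\alpha(T)}\). By \eqref{eq:compose}, \(\Psi(\zeta)^{-1}\) cancels this factor. The tori of the two halves occupy orthogonal subspaces of \(U\). So \eqref{eq:compose} identifies what remains with the composite of the maps of the two halves.

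Finally, every ingredient is equivariant.
\end{proof}

\begin{df}
Let \(\K^l\) be the summand of \(\K\) in quantum grading \(l\), and let \(d\) be the common complex dimension of its spaces \(V_x\). We set
\[\X^l(\tilde D)=\Sigma^{-W_d-U-nU'-n_-\rho}\,\Sigma^\infty\Tot\K^l.\]
If there are no generators in grading \(l\), this is a point.
\end{df}

\section{Fixed points}\label{sec:fixed}

\subsection{The fixed-point diagram}
Invariant generators of \(\tilde D\) correspond to generators of \(D\), and gradings \((j,k)\) correspond to quantum grading \(2j-k\). By Lemma~\ref{lem:reps}, all spheres of \((\K^l)^G\) have the same dimension. By Lemma~\ref{lem:tot}, the cohomology of \(\Phi\X^l(\tilde D)\) is computed by a complex with the generators of Section~\ref{sec:rp3}, in the correct degrees.

\begin{lemma}\label{lem:unsigned}
The differential of this complex has the same coefficients as that of Section~\ref{sec:rp3}, up to sign. Each nonzero coefficient is, apart from the cube sign, the degree of the projection \(V_x^G\to V_z^G\) along \(V_z'\).
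\end{lemma}

\begin{proof}
An edge of the fixed cube is a pair \(u<w\) differing by two antipodal crossings. The only fixed point of \(\free\cube(u,w)\) is the chain without inner levels. There are three kinds of saddle in \(D\).
\begin{itemize}
\item A merge or split of inessential circles lifts to two pairs of pants. The relation \(x<z\) is then Khovanov's rule.
\item A merge or split involving the essential circle lifts to a sphere with four holes. Two holes are invariant and two are exchanged. It has one dot exactly when the exchanged circles are not dots and the essential circle keeps its label.
\item A saddle from one circle to one circle lifts to a sphere with four holes, exchanged in pairs. It has an even number of dots, so \(x\not<z\).
\end{itemize}
No torus occurs, so \(\Psi\) is the stated projection. The map \(\kappa\) has degree one on fixed points.
\end{proof}

\subsection{Signs}
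\begin{prop}\label{prop:signs}
The two complexes in Lemma~\ref{lem:unsigned} are isomorphic over \(\Z\).
\end{prop}

\begin{proof}
\emph{Class \(1\).} The action is complex linear, so all the degrees are \(+1\). Our complex is the unsigned cube with a standard sign assignment.

The checkerboard orientations descend to all resolutions of \(D\). Use them in Section~\ref{sec:rp3}, marking an incoming end at each crossing. The sign rule then gives one sign for each edge of the cube. Keep the discarded terms for a moment. The unsigned cube then commutes, and the composite around each square is nonzero. As the differential squares to zero, the edge signs form a sign assignment. Any two sign assignments give isomorphic complexes.

\emph{Class \(0\).} An oriented circle \(C\) of a resolution of \(D\) has one lift \(C_1\) whose orientation projects to that of \(C\). Put \(C(\lambda)=\lambda[C_1]+\bar\lambda[\tau C_1]\). These vectors form an oriented plane, and reversing \(C\) reverses it.

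For invariant \(u\), let \(A_u\) be the space of purely imaginary vectors in \(H_u^G\), and let \(M_u=(H_u^+\oplus R_u)^G\). Taking the real parts of the coefficients of the circles, and the imaginary part of the whole vector, gives a map
\begin{equation}\label{eq:orient}
M_u\to\operatorname{span}_\R\{C(1)\}\oplus A_u.
\end{equation}
It is injective because \(h\) vanishes on real classes. It is bijective because the eigenspaces of \(\tau_*\) are Lagrangian in the homology of the capped-off surface.

Each crossing \(c\) of \(D\) has one lift at which the checkerboard orientation is the alternating orientation of Section~\ref{sec:rp3}. Direct the central arc \(\beta\) of its band away from the arc of the \(0\)-resolution containing the marked end. The classes \(\beta_c=\sqrt{-1}\,(\beta+\tau_*\beta)\), for the crossings \(c_1,\dots,c_m\) below \(u\), form a basis of \(A_u/A_\emptyset\).

Fix an orientation of \(A_\emptyset\). For a generator with circles \(C^1,\dots,C^r\), orient \(M_u\) through \eqref{eq:orient} by
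\[\big(C^r(1),\dots,C^1(1),\ \beta_{c_1},\dots,\beta_{c_m},\ A_\emptyset\big).\]
This orients \(V_x^G\), whose complement in \(M_u\) is the sum of the planes of the \(X\)-labelled circles. Orient the cube factor of the cell by the same order of crossings. The resulting cell orientation does not depend on that order. It changes under transpositions and reversals of circles exactly as in Section~\ref{sec:rp3}.

Consider now an edge \(u<w\) at \(c\). Put \(c\) first, and order and orient the circles as in Section~\ref{sec:rp3}. The space of invariant splittings of \(H_u\) and \(H_w\) is connected, so we may compute degrees using any of them. Take \(H_u^-\) conjugate to \(H_u^+\).

Suppose \(C\) splits into \(C'\) and \(C''\), and take \(H_w^\pm=H_u^\pm\). Then \(C(\lambda)=C'(\lambda)+C''(\lambda)\), and \(C'(\sqrt{-1})\equiv\beta_c\) modulo \(A_u\). So \(M_w\) is the oriented sum of \(M_u\) and the plane of \(C'\).

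Suppose \(C'\) and \(C''\) merge. Choose a real class \(\delta\in H_w\) congruent to \(\beta\) modulo \(H_u\) and orthogonal to \(H_u^\pm\). By adding a multiple of \([\tau C_1']\), arrange that \(\delta\cdot\tau_*\delta=0\). The number \([C_1']\cdot\delta=\pm1\) is the same for all merges. So there is a universal sign \(\eta\) for which \(v=[C_1']+\eta\sqrt{-1}\,\delta\) is positive. Take \(H_w^+=H_u^+\oplus\CC v\oplus\CC\tau v\), with \(H_w^-\) its conjugate. The projection \(M_u\to M_w\) comes from \([C_1']\mapsto v/2\). In the coordinates \eqref{eq:orient}, it halves \(C'(\sqrt{-1})\) and sends \(C'(1)\) to \(\eta\beta_c/2\) modulo \(A_u\). It fixes \((H_u^+\oplus R_w)^G\), so its degree is \(\eta\).

For each admissible labelling, extend \(V_x^G\to V_z^G\) over the planes of the \(X\)-labelled circles. The result differs from the map just considered by a complex-linear change of basis in the planes of the circles involved. Thus all splits have degree \(1\), and all merges have degree \(\eta\). A merge lowers the number of \(1\)-labelled circles by one, and a split preserves it. Multiplying each generator by \(\eta^{\#1}\) gives the isomorphism.
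\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}
A single saddle has no torus. The edge maps of \(\K\) are therefore built from complex-linear isomorphisms, and have degree \(+1\) for each pair \(x<z\). Since \(\tilde D\) has \(2n_-\) negative crossings, Lemma~\ref{lem:tot}(a) gives the first isomorphism. The second is Proposition~\ref{prop:signs}. \qed

\section{Equivalence of realizations}\label{sec:equivalence}

\subsection{Auxiliary choices}
\begin{prop}\label{prop:choices}
Up to equivariant equivalence, \(\X^l(\tilde D)\) depends only on \(D\).
\end{prop}

\begin{proof}
The inner products form a connected set, as do the numbers \(\varepsilon\) and the collapse maps. Lemma~\ref{lem:tot}(e) applies to these choices. Exchanging the colours reverses all circles and surfaces and negates \(\sgn\). Conjugation on \(H\) and on the \(H_1(\hat T;\CC)\), together with \(\lambda\mapsto-\bar\lambda\) on \(\CC\), then identifies the two diagrams.

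It remains to treat the base. Let \(H^\flat\) be the \(h\)-orthogonal complement of \(H_\emptyset^+\oplus H_\emptyset^-\) in \(H\), and take an inner product for which this splitting is orthogonal. Let \(\Sigma\) be the cobordism from the bottom state to the top state, and put \(B=H_1(\Sigma;\CC)\). Then \(B\subseteq H^\flat\), and each \(\Psi(\zeta)\) is the sum of the identity of \(H_\emptyset^+\) and a map defined within \(H^\flat\). By Lemma~\ref{lem:reps}, the suspension by \(H_\emptyset^+\) is absorbed by \(W_d\).

There is a surjection \(H^\flat\to H_1(\Sigma,Z_\emptyset;\CC)\) with kernel \(R_\emptyset\subseteq B\). It determines the subspaces \(H_u\cap H^\flat\), and also the pairing of \(H^\flat\) with \(B\). It therefore suffices, given two bases, to find an equivariant \(h\)-isometry \(H_1^\flat\to H_2^\flat\) which is the identity on \(B\) and commutes with these surjections.

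Choose an equivariant linear isomorphism \(\theta\) with the last two properties. The Hermitian form \(\Delta=\theta^*h-h\) vanishes when either argument lies in \(B\). Also, \(B\) is exactly the orthogonal complement of \(R_\emptyset\) in \(H_1^\flat\). So \(\Delta(a,b)=h(\mu a,b)\) for some linear map \(\mu\colon H_1^\flat/B\to R_\emptyset\), which we make equivariant by averaging. Then \(\theta-\mu/2\) is the required isometry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:invariance}}
Two diagrams of \(L\) are related by isotopies of \(\RP^2\) and Reidemeister moves in discs \cite{Dro}. As in \cite[Section 6]{LS}, it suffices to pass from \(D\) to \(D'\) by inserting a positive curl, a Reidemeister II clasp, or the six-crossing trivial braid of the braid-like third move. These add \(m=0,1,3\) negative crossings, respectively.

A \emph{local generator} is a resolution of the new crossings, with a labelling of the closed circles in the disc. We use the cancellations in the proofs of \cite[Propositions 6.2--6.4]{LS}, which were applied to periodic links in \cite{SZ,BPS}. They remove sets \(A\) of local generators one after another, with the following properties.
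\begin{itemize}
\item Whatever the diagram outside the disc, each \(A\) spans a subcomplex or a quotient complex of what remains.
\item That complex is the cone of a bijection of generators. The bijection merges a local circle labelled \(1\), or splits off a local circle labelled \(X\).
\item One local generator survives. It has \(m\) crossings \(1\)-resolved and recovers \(D\), with matching quantum grading. For the curl there is also a small circle labelled \(X\).
\end{itemize}

A generator of \(\tilde D'\) has a pair of local generators, one in each lift of the disc. Let \(S\) be the set remaining before \(A\) is removed. By Lemma~\ref{lem:chains}, the order on \(\PP\) is generated by single saddles. So the invariant set \((A\times S)\cup(S\times A)\) defines a subdiagram or a quotient diagram of the diagram for \(S\times S\).

Its totalization is acyclic, because its complex is an extension of those for \(A\times S\) and \((S\setminus A)\times A\). Its fixed generators are the generators of \(D'\) with local part in \(A\). By Lemma~\ref{lem:unsigned}, they span the cone of a signed bijection, so the fixed set is acyclic too. By the equivariant Whitehead theorem, the totalization is stably \(G\)-contractible. Lemma~\ref{lem:tot}(c) lets us replace \(S\times S\) by \((S\setminus A)\times(S\setminus A)\).

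The final diagram is supported on a face, with the new crossings in a fixed state \(u_0\), and \(\R^{u_0}\cong m\rho\). The suspension in Lemma~\ref{lem:tot}(d) cancels the change in \(n_-\rho\). On this face, deform the collapse maps to the identity in the coordinates of \(U'\) which the face does not use. Up to suspension by the unused summands of \(U\) and \(nU'\), we obtain Construction~\ref{con:diagram} for the partially resolved diagram, with base \(F_{u_0}\). For the second and third moves, Proposition~\ref{prop:choices} finishes the proof.

For the curl, two extra circles labelled \(X\) remain. The proof of Proposition~\ref{prop:choices} respects their labels. So we may use a base for \(\tilde D\), enlarged by a collar of \(O\) with two holes. This adds the two circles to every \(V_x'\), and changes neither \(V_x\) nor \(\Psi\). \qed

\section{Khovanov homology of freely periodic links}\label{sec:periodic}

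The antipodal map permutes the generators of the mod \(2\) Khovanov complex of \(\tilde D\). This induces an involution \(\tau\) of \(\Kh(\tilde L;\F_2)\). By Lemma~\ref{lem:tot}(a), it is also the involution induced by the action on \(\X^l(\tilde D)\).

For a finite pointed \(G\)-CW complex \(Y\), the localization theorem \cite[Chapter III]{tD} gives a spectral sequence from the Tate cohomology \(\hat H^*(G;\tilde H^*(Y;\F_2))\) to \(\tilde H^*(Y^G;\F_2)\otimes\F_2[\theta^{\pm1}]\). We apply it to \(Y=\Tot\K^l\) and use Theorem~\ref{thm:spectrum}.

\begin{corollary}\label{cor:tate}
For each \(l\) there is a spectral sequence of \(\F_2[\theta^{\pm1}]\)-modules
\[E_2=\frac{\ker\big(1+\tau\mid\Kh^{*,l}(\tilde L;\F_2)\big)}{\operatorname{im}\big(1+\tau\mid\Kh^{*,l}(\tilde L;\F_2)\big)}\otimes\F_2[\theta^{\pm1}]\ \Longrightarrow\ \bigoplus_{2j-k=l}\Kh^{*,j,k}(L;\F_2)\otimes\F_2[\theta^{\pm1}].\]
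\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:smith}]
The rank of \(E_2\) in Corollary~\ref{cor:tate} is at most \(\dim\Kh^{*,l}(\tilde L;\F_2)\), and at least the rank of the abutment.
\end{proof}

\begin{example}
The inequality is sharp in both classes. A projective line lifts to the unknot, and both homologies have dimension \(2\). Two projective lines with one positive crossing lift to the positive Hopf link. The only saddle takes one circle to one circle, so \(\Kh(L;\F_2)\) has one generator in each of the gradings \(j=0,1,2,3\). The Hopf link has one generator in each of the gradings \(l=0,2,4,6\).
\end{example}

\end{document}
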